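# Sharp bi-Lipschitz bounds for Alexandrov surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burago proved, by a compactness argument, that closed Alexandrov surfaces in certain classes are uniformly bi-Lipschitz equivalent. We determine the best constant in his theorem up to a factor polynomial in the bound on negative curvature. In his parameters it has order $D/(\varepsilon l)$ for spheres and $D/l+\varepsilon^{-1/2}$ in positive genus. We also replace his hypothesis on positive curvature by a necessary and sufficient condition. Up to the same kind of factor, the least distortion of a map to a model surface is the largest ratio of the filling diameter of a simple closed curve to its length. The analogous result for complete Riemannian planes goes beyond the threshold $2\pi$ in the Bonk–Lang theorem.

## 1. Introduction

An *Alexandrov surface* is a surface of bounded integral curvature [AZ, R]. Its curvature is a signed measure $\omega=\omega^+-\omega^-$. Our Alexandrov surfaces are connected and oriented, and have no peak points: $\omega(\{x\})<2\pi$ for all $x$. Length is denoted by $\ell$.

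For $0<\varepsilon\le1$, Burago's class $\mathfrak M=\mathfrak M(g,D,\kappa,l,\varepsilon)$ consists of the closed Alexandrov surfaces $M$ of genus $g$ such that $\operatorname{diam}M\le D$, $\omega^-(M)\le\kappa$, and

$(*)$ every simple closed curve of length less than $l$ bounds a closed disc $\Omega$ with $\omega^+(\Omega)\le2\pi-\varepsilon$.

The disc must be read as closed, since otherwise arbitrarily small doubled equilateral triangles would qualify. Let $L(\mathfrak M)$ be the infimum of the numbers $L$ such that any two members of $\mathfrak M$ are $L$-bi-Lipschitz equivalent.

### Previous results

- Belenkiy and Burago [BB] proved that homeomorphic closed Alexandrov surfaces are bi-Lipschitz equivalent.
- Burago [B, Theorem 1] proved that $L(\mathfrak M)<\infty$. His proof is by contradiction and gives no estimate.
- Bonk and Lang [BL], improving on Fu [Fu], proved that a complete Alexandrov plane $M$ with $\omega^+(M)<2\pi$ and $\omega^-(M)<\infty$ is bi-Lipschitz equivalent to $\mathbb R^2$, with the sharp constant
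$$\left(\frac{2\pi+\omega^-(M)}{2\pi-\omega^+(M)}\right)^{1/2}.\tag{1}$$

The later compactness and convergence theorems of Debin [De] and Chen–Li [CL] concern uniform convergence of metrics. To my knowledge, [B] and [BL] have remained the best uniform bi-Lipschitz results for general Alexandrov surfaces. See [CHRT, §1.3] for a recent overview.

### New results

For a simple closed curve $\gamma\subset M$, let $\operatorname{fill}(\gamma)$ be the least diameter of a closed disc bounded by $\gamma$. If there is no such disc, put $\operatorname{fill}(\gamma)=\operatorname{diam}M$. Define
$$\Lambda(M)=\max\Big\{1,\ \sup_\gamma\frac{\operatorname{fill}(\gamma)}{\ell(\gamma)}\Big\},\qquad K(M,N)=\inf_f\ \operatorname{Lip}(f)\operatorname{Lip}(f^{-1}),$$
where $f$ ranges over homeomorphisms $M\to N$. For each $g$, fix a closed oriented simplicial surface $N_g$ of genus $g$ made of at most $100(g+1)$ unit equilateral triangles.

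There is an absolute constant $p$ for which the following three theorems hold.

**Theorem A.** *Let $M$ be a closed Alexandrov surface of genus $g$, and put $A=(2+\omega^-(M))^p$. Then*
$$A^{-1}\Lambda(M)\le K(M,N_g)\le A\,\Lambda(M).$$
*Moreover, there is a homeomorphism $f:N_g\to M$ with*
$$\operatorname{Lip}(f)\le A\operatorname{diam}M,\qquad \operatorname{Lip}(f^{-1})\le A\,\Lambda(M)/\operatorname{diam}M.$$

Thus a family of fixed genus with bounded $\omega^-$ is uniformly bi-Lipschitz equivalent if and only if $\operatorname{diam}$, $1/\operatorname{diam}$ and $\Lambda$ are bounded on it. Condition $(*)$ is not necessary. For example, unit cubes with an arbitrarily small cubical bump form such a family, but lie in no single class $\mathfrak M$.

**Theorem B.** *With $A=(2+\kappa)^p$,*
$$L(\mathfrak M)\le A\,\frac{D}{\varepsilon l}\quad(g=0),\qquad L(\mathfrak M)\le A\Big(\frac Dl+\frac1{\sqrt\varepsilon}\Big)\quad(g\ge1).$$
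*Both orders are sharp. There are $c_g,R_g>0$, depending only on $g$, such that the reverse inequalities hold with $c_g$ in place of $A$ whenever $\kappa\ge4\pi(g+1)$ and $D\ge R_gl$.*

**Theorem C.** *Let $M$ be a complete Riemannian surface homeomorphic to $\mathbb R^2$, with $\omega^-(M)<\infty$. Then*
$$\Lambda(M)\le K(M,\mathbb R^2)\le(2+\omega^-(M))^p\Lambda(M).$$

Theorem C imposes no bound on $\omega^+$. It does not improve the constant (1) where that applies. I do not optimize $p$; Section 7 shows that $p\ge1$ is necessary.

The proof cuts $M$ into pieces, each of polynomial complexity at its own scale. The scales have sum controlled by the diameter (Section 4). We then resize and reassemble the pieces so that distortion does not accumulate (Section 5).

## 2. Conventions and quoted results

Put $n=\lceil10+\omega^-(M)\rceil$, or $n=\lceil10+\kappa\rceil$ in Theorem B. The letters $c,C$ denote positive absolute constants. Gauss–Bonnet gives $g+|\omega|(M)\le Cn$. We write

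- $a\asymp b$ if $cb\le a\le Cb$;
- $a\lesssim b$ if $a\le Cn^Cb$;
- $a\approx b$ if $a\lesssim b\lesssim a$.

In particular, "$\lesssim1$" means "bounded by a fixed polynomial in $n$".

A homeomorphism $f$ has *stretch in $[a,b]$* on a closed set $E$ if, for all but countably many $x\in E$,
$$a\lesssim d(fx,fy)/d(x,y)\lesssim b$$
for all $y\in E\setminus\{x\}$ sufficiently near $x$. Stretches multiply under composition. They can be checked separately on the members of a closed cover that is locally finite away from finitely many points. If a homeomorphism of geodesic spaces has stretch in $[a,b]$ everywhere, then $\operatorname{Lip}(f)\lesssim b$ and $\operatorname{Lip}(f^{-1})\lesssim1/a$, as one sees by applying the bounds along geodesics.

Besides (1), we use the following results.

**(F1)** (Reshetnyak and Huber [R, H2]; see also [Tr].) An Alexandrov surface has a complex structure in which its metric is the length metric of $e^u|dz|$. Here $u$ is locally a difference of subharmonic functions and $-\Delta u=\omega$. Conversely, such a length element defines an Alexandrov surface with curvature $-\Delta u$, provided all atoms of this measure are less than $2\pi$.

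**(F2)** (Tukia [Tu].) A $J$-bi-Lipschitz embedding of the boundary of an equilateral triangle in $\mathbb R^2$ extends to a bi-Lipschitz homeomorphism of $\mathbb R^2$ whose constant depends only on $J$.

**(F3)** (de Fraysseix–Pach–Pollack [FPP].) The graph of a simplicial sphere with $k$ vertices has a straight-line plane embedding with vertices in $\mathbb Z^2\cap[0,2k]^2$ and any prescribed outer face.

**(F4)** ([R, §8.5], as used in [B, §2].) If $\Omega$ is a closed disc with $\omega^+(\Omega)\le2\pi-\varepsilon$, $0<\varepsilon\le1$, then each point of $\Omega$ is within $\ell(\partial\Omega)/\sin(\varepsilon/2)$ of $\partial\Omega$. Hence $\operatorname{diam}\Omega\le5\ell(\partial\Omega)/\varepsilon$.

## 3. Blocks

An *$m$-block* is a compact connected oriented surface, possibly with boundary, with a length metric that is $m$-bi-Lipschitz equivalent to a surface glued from at most $m$ unit equilateral triangles. A *block* is an $m$-block with $m\lesssim1$.

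**Lemma 1.** *Let $P,P'$ be homeomorphic $m$-blocks. Let $\beta:\partial P\to\partial P'$ be an orientation-preserving homeomorphism changing arc length by a factor between $1/m$ and $m$. Then $\beta$ extends to an orientation-preserving $Cm^C$-bi-Lipschitz homeomorphism $P\to P'$. The boundaries may be empty.*

*Proof.* Call a map *controlled* if its bi-Lipschitz constant is at most $Cm^C$. After two barycentric subdivisions, we may assume that both surfaces are equilateral simplicial complexes, each with a triangle disjoint from its boundary.

*Genus zero.* Cap each boundary circle of $P$ by a cone. Apply (F3), with an interior triangle of $P$ as outer face, to get a drawing in a grid of size $G\le Cm$. Reflect it if necessary to respect orientation.

Each bounded face has area at least $1/2$ and diameter at most $2G$, so its affine parametrization is controlled. Parametrize the outer face by an affine map onto the outer triangle followed by the inversion
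$$o+t(q-o)\mapsto o+(q-o)/t,$$
where $o$ is the centroid and $q$ runs over the boundary. This gives a controlled map of the capped surface onto the round sphere $\widehat{\mathbb C}$.

The caps become disjoint lattice polygons, at mutual distances at least $1/(2G)$. The $j$th is a cone over its boundary from a lattice point $o_j=(x_j,y_j)$. Its boundary is therefore a polar graph $r=R_j(\theta)$ about $o_j$, with $R_j$, $1/R_j$ and $|R_j'|$ polynomially bounded. The dilates of these polygons by the factor $1+cG^{-2}$ are still disjoint. A controlled map, supported in the dilates and piecewise linear on rays, shrinks the polygons to round discs of radius $r_0=1/(10G)$ about the $o_j$.

Next we move the discs by shears
$$(x,y)\mapsto(x+\chi(x)\alpha(y),\,y)$$
and their vertical analogues. Here $\chi$ is a cutoff equal to $1$ on $[-2G,2G]$, with $|\chi'|\le1/(4G)$. The function $\alpha$ is piecewise linear, satisfies $|\alpha|\le2G$, and is constant on the projection of each disc. With slopes and supports of polynomial size, these maps are controlled and translate the discs.

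First add $y_j/(2G)$ to the abscissa of the $j$th centre. The abscissae are now $1/(2G)$-separated. Then move the $j$th centre vertically to height $j$, and finally horizontally to $(0,j)$.

Thus $P$ and $P'$ have controlled maps to the same circular domain, and we may number the circles in accordance with $\beta$. Now $\beta$ becomes a controlled orientation-preserving self-map of each circle. Lift it to $\mathbb R$ with displacement at most $4\pi$, and interpolate linearly with the identity across the collar $r_0\le r\le2r_0$. This gives the extension.

*Genus $g>0$.* Define a piecewise affine function on the barycentric subdivision of $P$ as follows. Give the boundary vertices the value $0$. Give the other vertices the values $1,2,3,\dots$, taking original vertices first, then edge midpoints, then face centres. These are respectively minima, simple saddles and maxima.

The half-integer level curves therefore cut $P$ into discs, annuli and pairs of pants. Choose a spanning tree of the dual graph, and cut only along the curves not in this tree. The result is connected and planar, so exactly $g$ curves have been cut.

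The level curves divide each triangle into at most $Cm$ convex polygons. Their vertices have rational barycentric coordinates with denominators at most $Cm$. Triangulating the polygons by diagonals gives triangles of area at least $cm^{-C}$. Hence the cut surface is a $Cm^C$-block.

Do the same for $P'$. Match the two systems of $g$ oriented curves by constant-speed maps, left side to left side. Apply the planar case and reglue. ∎

## 4. Decomposition into blocks

**Proposition 2.** *Let $M$ be a closed Alexandrov surface. There is a set $S\subset M$ of at most $Cn$ points, and a locally finite family of disjoint simple closed curves in $X=M\setminus S$, called cutting curves, with the following properties. The curves cut $X$ into compact connected pieces $P$, and there are numbers $s_P>0$ such that:*

1. *The intrinsic metric of $P$, divided by $s_P$, makes $P$ a block. For $x\in P$ and $y\in P$ sufficiently near $x$, the intrinsic distance is $\asymp d(x,y)$.*
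2. *All but $\lesssim1$ pieces are annuli. Each point of $S$ has a punctured neighbourhood that is an infinite chain of annular pieces.*
3. *For every union $E$ of pieces,*
$$\sum_{P\subset E}s_P\lesssim\operatorname{diam}E.\tag{2}$$

By property 1, each boundary curve of $P$ has length $\approx s_P$. In particular, $s_P\approx s_{P'}$ for adjacent pieces. The proof occupies the rest of this section.

### 4.1. Potentials of small measures

Let $\mu$ be a compactly supported signed measure on $\mathbb C$ with $|\mu|(\mathbb C)\le1$. Put
$$U(z)=-\frac1{2\pi}\int\log|z-\zeta|\,d\mu(\zeta),\qquad q(a,r)=r\exp\Big(-\frac1{2\pi}\int\log(r+|a-\zeta|)\,d\mu(\zeta)\Big).$$
Comparing integrands shows that $q(a,r)\to\infty$ as $r\to\infty$, and that
$$\tfrac12\le q(a',r')/q(a,r)\le2(r'/r)^2\qquad\text{if } r\le r' \text{ and } |a-a'|\le r'.\tag{3}$$

**Lemma 3.** *Every rectifiable path $\gamma$ from $a$ to the circle $|z-a|=r$ satisfies $\int_\gamma e^U|dz|\ge c\,q(a,r)$. If $\gamma$ is an arc from $a$ to $b$ that is $J$-bi-Lipschitz equivalent to a segment, then $\int_\gamma e^U|dz|\le C(J)\,q(a,|a-b|)$.*

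*Proof.* For $|z-a|\le r$ we have $|z-\zeta|\le r+|a-\zeta|\le2r+|z-\zeta|$. Hence
$$\Big|U(z)-\log\frac{q(a,r)}r\Big|\le\frac1{2\pi}\int\log\Big(1+\frac{2r}{|z-\zeta|}\Big)d|\mu|(\zeta).\tag{4}$$
On the circle $|z-a|=t$ we have $|z-\zeta|\ge\big|t-|\zeta-a|\big|$. So the right side of (4) is at most a function $k(t)$ with $\int_0^rk\le Cr$. The path meets each of these circles, and Jensen's inequality gives
$$\int_\gamma e^U|dz|\ge\frac{q(a,r)}r\int_0^re^{-k(t)}dt\ge c\,q(a,r).$$

For the second assertion take $r=J^2|a-b|$, so that $\gamma$ lies in $|z-a|\le r$. By (4) and Jensen's inequality for the normalized measure $|\mu|$,
$$\int_\gamma e^U|dz|\le\frac{q(a,r)}r\sup_\zeta\int_\gamma\Big(1+\frac{2r}{|z-\zeta|}\Big)^{1/(2\pi)}|dz|.$$
The last integral is at most $C(J)r$, because $\gamma$ has length at most $2J^2t$ in any disc of radius $t$. Now use (3). ∎

Consequently the length metric $d_U$ of $e^U|dz|$ is complete, and $d_U(a,b)\asymp q(a,|a-b|)$. By (F1) and (1), the plane $(\mathbb C,d_U)$ is $C$-bi-Lipschitz equivalent to $\mathbb R^2$.

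### 4.2. The punctures

Write $\mathbb D$ for the unit disc.

**Lemma 4.** *There is a set $S$ with $3\le|S|\le Cn$ such that every holomorphic embedding $\varphi:\mathbb D\to M\setminus S$ satisfies $|\omega|(\varphi(\frac1{20}\mathbb D))\le1$.*

*Proof.* Let $S_0$ consist of any three points, and give $M\setminus S_0$ its complete hyperbolic metric. Let $S_1$ be the set of points $x\notin S_0$ with $|\omega|(\{x\})\ge1$. Call an open hyperbolic ball *heavy* if its $|\omega|$-measure exceeds $1$. Since $|\omega|$ is finite, the radii of the heavy balls missing $S_1$ have a positive lower bound.

Select such balls successively. Each is to be disjoint from the earlier ones, with radius at most twice the infimum of the radii still available. The process stops after at most $|\omega|(M)$ steps. Let $S$ consist of $S_0$, $S_1$ and the selected centres.

A heavy ball of radius $r$ either meets $S_1$ or meets a selected ball of radius at most $2r$. So its centre is within $3r$ of $S\setminus S_0$.

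If $S=S_0$, there are no heavy balls and we are done. Otherwise let $\delta$ be the distance from $\varphi(0)$ to $S\setminus S_0$. Lift $\varphi$ to a univalent map $\tilde\varphi:\mathbb D\to\mathbb D$ fixing $0$. The lift omits a point $w$ at hyperbolic distance $\delta$ from $0$. Koebe's theorems give
$$|\tilde\varphi(z)|\le4|w||z|/(1-|z|)^2<|w|/4\qquad(|z|\le1/20).$$
Thus $\varphi(\frac1{20}\mathbb D)$ lies in the ball of radius $\delta/4$ about $\varphi(0)$, which is not heavy. ∎

Let $h$ be the complete hyperbolic metric on $X=M\setminus S$. Its area is at most $Cn$. Write the length element of $M$ as $e^vds_h$. Near a puncture, $ds_h=|dz|/(|z|\log(1/|z|))$ in a suitable coordinate. So $v$ is integrable in the charts of $M$, and
$$\Delta v=-\omega-dA_h+2\pi\sum_{x\in S}\delta_x$$
has total variation at most $Cn$.

The next lemma uses the truncation method of Boccardo–Gallouët [BG]. Related estimates independent of the conformal class appear in [LS].

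**Lemma 5.** *For each holomorphic embedding $\varphi:\mathbb D\to X$ there is a constant $m$ with $\int_{\mathbb D}|v\circ\varphi-m|\le Cn$.*

*Proof.* Smoothing by the heat semigroup of a smooth conformal metric on $M$ approximates $v$ in $L^1$ and does not increase the total variation of $\Delta v$. So we may assume that $v$ is smooth.

Let $m$ be a median of $v\circ\varphi$, and let $v_k$ be $v-m$ truncated at $\pm k$. Then
$$\int_M|\nabla v_k|^2=-\int_Mv_k\Delta v\le Cnk.$$
This energy is conformally invariant, and $v_k\circ\varphi$ has median zero. The Sobolev–Poincaré inequality gives $\int_{\mathbb D}(v_k\circ\varphi)^4\le Cn^2k^2$. Hence $\{|v\circ\varphi-m|\ge k\}$ has area at most $\min(\pi,Cn^2/k^2)$. Integrate in $k$. ∎

### 4.3. A triangulation

Let $\iota=\min(1,\operatorname{inj}_h)$, a $1$-Lipschitz function on $(X,h)$. Given $x\in X$, parametrize the hyperbolic disc of radius $\iota(x)$ about $x$ conformally by $\mathbb D$, with $0\mapsto x$. In this chart the density of $h$ is $\asymp\iota(x)$. So Lemma 5 also holds for the logarithmic density $u$ of $M$.

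On $\frac1{20}\mathbb D$ write $u=U+H$, where $U$ is the potential of the restriction of $\omega$ to this disc and $H$ is harmonic. By Lemma 4, §4.1 applies to $U$, and $\int_{\mathbb D}|U|\le C$. Lemma 5 and the interior estimate for harmonic functions give $|\nabla H|\le Cn$ on $\frac1{40}\mathbb D$. Therefore
$$e^u\asymp e^{H(0)}e^U\qquad\text{on } |z|\le1/(40n).\tag{5}$$

Put $\eta=c_0/n$, where $c_0$ is a sufficiently small absolute constant. Choose a maximal set $V\subset X$ whose distinct points satisfy $d_h(x,y)\ge\eta\min(\iota(x),\iota(y))$. It is locally finite, and each point $y\in X$ is within $\eta\iota(y)$ of $V$.

Take the Delaunay tessellation of the lift of $V$ to the hyperbolic plane, and subdivide its cells equivariantly by diagonals. A triangle with circumcentre $y$ has circumradius at most $\eta\iota(y)$ and sides at least $\eta\iota(y)/2$. Its angles are therefore bounded below. We obtain a triangulation of $X$. In the chart at a vertex $x$, each triangle $T$ at $x$ is $C$-bi-Lipschitz equivalent to an equilateral triangle of side $\eta$.

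For small $c_0$, (5) and Lemma 3 give
$$d(a,b)\asymp e^{H(0)}q(a,|a-b|)\asymp e^{H(0)}d_U(a,b)\qquad(a,b\in T).\tag{6}$$
The lower bound takes account of all paths in $M$: each path from $a$ to $b$ has an initial part that reaches the circle $|z-a|=|a-b|$ within the region (5).

Lemma 3 also shows that one of the arcs of $\partial T$ between $a,b\in\partial T$ has length at most $Cd(a,b)$. By (3), all sides of all triangles at $x$ have length $\asymp s(x):=e^{H(0)}q(0,\eta)$.

Parametrize $\partial T$ by the boundary of an equilateral triangle of side $s(x)$, at constant speed on each side. This parametrization is $C$-bi-Lipschitz. By (6) and the end of §4.1, $(T,d)$ embeds $C$-bi-Lipschitzly in $\mathbb R^2$. So (F2) extends the parametrization to a $C$-bi-Lipschitz map of the solid triangle onto $(T,d)$.

We use these maps to give the triangles affine structures. The structures agree on common edges. Also, $s(x)\asymp s(y)$ for adjacent vertices.

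### 4.4. The thin part

By the collar theorem [Bus, Ch. 4], $X$ contains at most $Cn$ disjoint cylinders outside which $\iota\ge c$. They are the standard cusp neighbourhoods and the collars of the simple closed geodesics of length less than $1$.

Each cylinder has a conformal coordinate $w=t+i\theta\in I\times\mathbb R/2\pi\mathbb Z$, where $I$ is an interval or a half-line. The density of $h$ is $1/t$ in a cusp, and $b/\cos(bt)$ in the collar of a geodesic of length $2\pi b$. In both cases the density and $\iota$ are $\asymp1/(1+\operatorname{dist}(t,\partial I))$. Thus triangles in a cylinder have $w$-diameter $\asymp\eta$ and $w$-area $\asymp\eta^2$.

Call a level $t\in I\cap\frac1n\mathbb Z$ *good* if $[t-n,t+n]\subset I$ and the corresponding part of the cylinder has $|\omega|$-measure at most $1$. The other levels in $I\cap\frac1n\mathbb Z$ are *bad*. Each finite end of a cylinder accounts for at most $Cn^2$ bad levels, and each point lies in at most $Cn^2$ of these parts. So there are at most $Cn^3$ bad levels altogether.

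**Lemma 6.** *If $t_0$ is good, then $s(x)\approx s(y)$ for all vertices $x,y$ in the band $|t-t_0|\le2/n$.*

*Proof.* Translate so that $t_0=0$, and put $z=e^w$. Let $U$ be the potential, in the $z$-plane, of the restriction of $\omega$ to $|t|\le n$. Let $u$ be the logarithmic density with respect to $|dw|$. Then $H=u-U$ is harmonic for $|t|<n$.

On every unit $w$-disc in this region, Lemma 5 gives $\int|u-m|\le Cn$ for some $m$. On such a disc we also have $\int|\nabla_wU|\le C$, because $|\nabla_w\log|e^w-\zeta||=|1-\zeta e^{-w}|^{-1}$. Hence $|\nabla H|\le Cn$ for $|t|\le n-1$.

Expand the holomorphic function $H_t-iH_\theta$ as $\sum_ka_ke^{kw}$. Then $|a_k|\le Cne^{-|k|(n-1)}$, and $a_0$ is real because $H$ is single-valued. Thus $|H_\theta|\le C$ for $|t|\le1$. Together with $|H_t|\le Cn$, this shows that $H$ has oscillation at most $C$ on $|t|\le3/n$.

On that band the length element is therefore $\asymp e^{H(0)}e^U|dz|$. By Lemma 3 and (3), an edge at a vertex $z=a$ has length $\asymp e^{H(0)}q(a,\eta)\approx e^{H(0)}q(0,2)$. The last quantity does not depend on $a$. ∎

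### 4.5. The cutting curves

For each good $t_0$, choose a simple edge cycle $\gamma_{t_0}$ that is noncontractible in the band $|t-t_0|<1/(3n)$. To find one, push the circle $t=t_0$ into the edges of the triangles meeting it, and extract a simple noncontractible cycle.

If $t_0$ and $t_0+1/n$ are both good, the two cycles bound an annulus, which we call a *ring*. A ring has at most $Cn$ triangles, and $s$ varies on it by a factor $\lesssim1$. The rings will be pieces.

Let $Y$ be the closure in $X$ of the complement of the rings. Each triangle of $Y$ either lies where $\iota\ge c$, or lies within $3/n$ of a bad level. Counting areas shows that $Y$ has at most $Cn^4$ triangles.

By Lemma 6, there is a function $s'\approx s$ on the vertices of $Y$ that is constant on each boundary cycle. Choose $B$ with $2\le B\lesssim1$ that bounds the ratios of $s'$ at adjacent vertices. Label each vertex by $\lfloor\log_Bs'\rfloor$. Adjacent labels differ by at most $1$, so each triangle carries at most two labels.

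In each triangle with two labels, join the midpoints of the two edges whose ends have different labels. These segments form disjoint simple closed curves in the interior of $Y$. They cut $Y$ into the remaining pieces. Each of these is a union of quarter triangles, and its original vertices all have the same label.

For any piece $P$, put $s_P=s(x)$ for some vertex $x\in P$. Properties 1 and 2 of Proposition 2 follow from the construction and the triangle maps of §4.3.

It remains to prove (2). Every piece has $s_P\lesssim\operatorname{diam}P$. There are $\lesssim1$ pieces in $Y$ and $\lesssim1$ cylinders. So it suffices to treat finitely many rings $P_1,\dots,P_k\subset E$ in one cylinder, listed in order.

Let $w_j\approx s_{P_j}$ be the intrinsic distance between the boundary circles of $P_j$, and put $W=\sum w_j$. On $P_j$ define
$$\phi=w_1+\dots+w_{j-1}+\min\{w_j,\operatorname{dist}_{P_j}(\cdot,\text{lower boundary})\}.$$
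Extend $\phi$ by constants between these rings, and by $0$ on the rest of $M$. This defines a $C$-Lipschitz map $M\to\mathbb R/W\mathbb Z$ that maps $E$ onto the whole circle. Hence $W\le C\operatorname{diam}E$. Proposition 2 is proved. ∎

## 5. Reassembling the pieces

Fix the decomposition of Proposition 2. A *cut disc* is a closed disc in $M$ bounded by a cutting curve.

**Proposition 7.** *Let $\lambda,R\ge1$ and $\operatorname{diam}M\le R$. Suppose that certain cut discs are designated as small, so that:*

- **(S1)** *A cut disc contained in a small disc is small, and no two small discs cover $M$.*
- **(S2)** *Each point of $S$ lies in a small disc.*
- **(S3)** *Each small disc $\Omega$ satisfies $\operatorname{diam}\Omega\le\lambda\,\ell(\partial\Omega)$.*
- **(S4)** *Each piece $P$ contained in no small disc has $s_P\gtrsim1$.*

*Then there are $\lesssim1$ maximal small discs, and they are disjoint. Call the closure of their complement the body. There is a homeomorphism $F$ of $M$ onto a surface $N$ glued from $\lesssim1$ unit equilateral triangles, such that:*

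1. *$F$ has stretch in $[1/R,1]$ on the body.*
2. *$F$ maps each maximal small disc onto a subcomplex, with stretch in $[1/R,\max(1,\lambda/R)]$.*
3. *For some $b\in[1/R,1]$, $F$ has stretch $\approx b$ on the preimage of some triangle in the image of the body.*

*Proof.* Two cut discs are nested, are disjoint, or cover $M$. By (S1), small discs are nested or disjoint. By (S2), all but finitely many of them lie in finitely many small discs around $S$. So each lies in a maximal one.

A maximal small disc contains a point of $S$ or, by additivity of the Euler characteristic, a non-annular piece. Hence there are $\lesssim1$ of them. The body is a nonempty connected union of finitely many pieces.

Call the following pieces *special*: the non-annular pieces, the pieces on either side of the boundary of a maximal small disc, and one arbitrarily chosen piece of the body. Their number $\nu$ is $\lesssim1$. The other pieces are *ordinary*.

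We divide $M$ into $\lesssim1$ regions: the special pieces of the body, the maximal chains of ordinary pieces in the body, and the maximal small discs. We shall map each region onto a block, at constant speed on every boundary circle. All maps preserve orientation.

**Special pieces of the body.** Rescale $P$ by $1/s_P$. By (S4) and (2), $1\lesssim s_P\lesssim R$.

**Chains in the body.** Let $P_1,\dots,P_k$ be a chain, and put $W=\sum s_{P_j}$. Then $W\lesssim R$ by (2). Fix constant-speed parametrizations of the curves in the chain. Lemma 1 extends them to maps $P_j\to S^1\times[0,1]$ with stretch $\approx1/s_{P_j}$.

Compress the $j$th cylinder to height $s_{P_j}/W$, and stack the cylinders. This maps the chain onto $S^1\times[0,1]$. On $P_j$ the stretch is in $[1/W,1/s_{P_j}]$, hence in $[1/R,1]$.

**Maximal small discs.** The pieces in such a disc $\Omega$ form a tree, rooted at the piece adjacent to $\partial\Omega$. Let $\Omega_P\subset\Omega$ be the disc bounded by the outer boundary of $P$. Let $k_P$ be the number of special pieces in $\Omega_P$, and put $\tau_P=\sum_{P'\subset\Omega_P}s_{P'}$. By (2), (S1) and (S3),
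$$s_P\le\tau_P\lesssim\min(\lambda s_P,R).\tag{7}$$
Define
$$\sigma_P=\frac1R\Big(1+\frac{k_P}{\nu}\Big)\tau_P,$$
except that at the root we add $1$ to this value. Thus $\sigma_{\rm root}\approx1$. The root is adjacent to a piece of the body, so $s_{\rm root}\gtrsim1$. It follows that, for every $P$ and every child $P'$ of $P$,
$$\frac1R\le\frac{\sigma_P}{s_P}\lesssim\max\Big(1,\frac\lambda R\Big),\qquad\frac{\sigma_{P'}}{s_P}\gtrsim\frac1R.\tag{8}$$

Put $Q(r)=[-r,r]^2$. We map each $P$ onto $Q(\sigma_P)$ with the interiors of translates of the squares $Q(\sigma_{P'})$ of its children removed. Fix a positively oriented constant-speed parametrization of each cutting curve in $\Omega$ by $\partial Q(1)$. All our maps will agree with these parametrizations up to translation and scaling.

*Suppose $P$ is ordinary,* with child $P'$. Then $k_P=k_{P'}$, so $\sigma_P-\sigma_{P'}\asymp s_P/R$. Map $P$ onto $\partial Q(1)\times[0,1]$ by Lemma 1, and compose with
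$$(\xi,t)\mapsto\big((1-t)\sigma_{P'}+t\sigma_P\big)\xi.$$
The first map has stretch $\approx1/s_P$. The second has radial stretch $\asymp s_P/R$, and tangential stretch between $\sigma_{P'}$ and $\sigma_P$. By (8), the composite has the required stretch.

*Suppose $P$ is special,* with children $P_1,\dots,P_j$, where $0\le j\lesssim1$. Since $k_{P_i}\le k_P-1$ and $\sum_i\tau_{P_i}\le\tau_P$, we have
$$\sigma_P-\sum_i\sigma_{P_i}\ge\frac{\sigma_P}{2\nu}.$$
Put $\delta=\sigma_P/(4\nu(j+1))$. We can then place squares of half-sides $\sigma_{P_i}+2\delta$ along the diagonal of $Q(\sigma_P)$, in its interior, with disjoint projections to the axes. Remove the concentric open squares of half-sides $\sigma_{P_i}+\delta$.

The lines through the sides of the holes cut the remaining domain into $\lesssim1$ rectangles, with sides between $\delta$ and $2\sigma_P$. So this domain, rescaled by $1/\sigma_P$, is a block. Lemma 1 maps $P$ onto it with stretch $\approx\sigma_P/s_P$.

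Now shrink the holes. Around the $i$th hole, use the radial map that takes the range of half-sides $[\sigma_{P_i}+\delta,\sigma_{P_i}+2\delta]$ affinely onto $[\sigma_{P_i},\sigma_{P_i}+2\delta]$. It has stretch in $[\sigma_{P_i}/\sigma_P,1]$. By (8), the composite again has the required stretch.

Insert the children's squares into their holes by translations. These do not change the stretch. The infinite branches of the tree are eventually the chains converging to the points of $S\cap\Omega$. Along such a branch $\tau_P$ is the tail of a convergent series, so the squares shrink to a point. Send the corresponding point of $S$ to that point. We obtain a homeomorphism $\Omega\to Q(\sigma_{\rm root})$ with stretch in $[1/R,\max(1,\lambda/R)]$.

**Gluing.** For each region, choose a homeomorphic surface made of $\lesssim1$ unit triangles, with three edges on each boundary circle. Parametrize each curve between two regions by such a circle, at constant speed. By Lemma 1, the blocks constructed above map onto the chosen surfaces with stretch $\approx1$, in agreement with these parametrizations. Gluing gives $N$ and $F$. Property 3 holds on any special piece of the body. ∎

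To verify (S4) we shall use the following observation.

**(O)** If a piece $P$ lies in no small disc and each of its boundary curves bounds a small disc, then $M$ is obtained from $P$ by attaching these discs.

Indeed, each disc lies on the side of its curve away from $P$, so the union is open and closed in $M$.

## 6. Proofs of the upper bounds and of Theorems A and C

### Theorem A

The definitions give
$$\Lambda(M)\le K(M,N)\,\Lambda(N).\tag{9}$$
A closed curve in $N_g$ of length less than $1/2$ lies in an open vertex star. This star is bi-Lipschitz equivalent to a convex polygon, with constant $\lesssim1$. Also $\operatorname{diam}N_g\lesssim1$. Hence $\Lambda(N_g)\lesssim1$, and (9) gives the lower bound for $K(M,N_g)$. By (9) and [BB], $\Lambda=\Lambda(M)$ is finite.

For the upper bounds, rescale so that $\operatorname{diam}M=\Lambda$. Take $R=\lambda=\Lambda$, and call a cut disc small if its diameter is less than $\Lambda/3$.

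Conditions (S1) and (S2) are clear. If $\Omega$ is small, the other side of $\partial\Omega$ has larger diameter. So $\operatorname{diam}\Omega=\operatorname{fill}(\partial\Omega)$, which gives (S3).

For (S4), let $P$ lie in no small disc. If one of its boundary curves $\gamma$ bounds no small disc, then $\operatorname{fill}(\gamma)\ge\Lambda/3$. So $\ell(\gamma)\ge1/3$ and $s_P\gtrsim1$. Otherwise (O) and (S3) give $\Lambda=\operatorname{diam}M\lesssim\Lambda s_P$, and again $s_P\gtrsim1$.

Proposition 7 and Lemma 1 now give a homeomorphism $M\to N_g$ with stretch in $[1/\Lambda,1]$. Its inverse $f$ satisfies
$$\operatorname{Lip}(f)\lesssim\Lambda=\operatorname{diam}M,\qquad\operatorname{Lip}(f^{-1})\lesssim1=\Lambda/\operatorname{diam}M.$$
Finally, $Cn^C\le(2+\omega^-(M))^p$ for a suitable absolute $p$. ∎

### Theorem B: the upper bound for $g=0$

Let $M\in\mathfrak M$. By $(*)$ and (F4),
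$$\Lambda(M)\le\max(\operatorname{diam}M/l,\ 5/\varepsilon).$$

We claim that $l\lesssim\operatorname{diam}M$. Theorem A gives a homeomorphism from the round unit sphere onto $M$ with Lipschitz constant $\lesssim\operatorname{diam}M$. Pull back $\omega^+$, whose total mass is at least $4\pi$.

The poles of the closed hemispheres of mass at least $2\pi$ form a closed set. This set and its antipodal set cover the sphere, so they intersect. Hence some great circle has mass at least $2\pi$ on both closed sides. By $(*)$, its image has length at least $l$. This proves the claim.

Thus $\Lambda(M)/\operatorname{diam}M\lesssim1/(\varepsilon l)$. For $M_1,M_2\in\mathfrak M$, let $f_1,f_2$ be the maps of Theorem A. Both $f_2f_1^{-1}$ and its inverse have Lipschitz constant $\lesssim D/(\varepsilon l)$. ∎

### Theorem B: the upper bound for $g\ge1$

Rescale so that $l=1$. Put $R=D+\varepsilon^{-1/2}$ and $\lambda=5/\varepsilon\le5R^2$. In $M\in\mathfrak M$, call a cut disc small if its positive curvature is at most $2\pi-\varepsilon$.

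Since $M$ is not a sphere, two cut discs cannot cover it, and a curve bounds at most one disc. This gives (S1). By (2), the cutting curves converging to a point of $S$ have lengths tending to zero. So $(*)$ gives (S2). Condition (S3) is (F4).

For (S4), let $P$ lie in no small disc. A boundary curve of $P$ that bounds no small disc has length at least $1$, and then $s_P\gtrsim1$. If there is no such curve, (O) shows that $H_1(P)\to H_1(M)$ is onto. Some simple edge cycle of $P$ then bounds no disc in $M$. Its length is at least $1$ and is $\lesssim s_P$, so again $s_P\gtrsim1$.

For $M_1,M_2\in\mathfrak M$, Proposition 7 gives maps $F_i:M_i\to N^{(i)}$. They have stretch in $[1/R,R]$ on $k_i\lesssim1$ maximal small discs, and in $[1/R,1]$ elsewhere. A direct composition could have bi-Lipschitz constant of order $R^2$. We avoid this by matching the small discs of each surface with undistorted discs of the other.

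Consider the triangle of $N^{(1)}$ and the number $b$ given by property 3. Subdivide all triangles regularly into $\lesssim1$ smaller ones. Choose $k_2$ of these whose concentric doubles are disjoint and lie in the interior of the distinguished triangle.

In each double, apply the radial map that sends the radii $0,b,2$ to $0,1,2$ and is affine in between. Here the boundary of the chosen triangle has radius $1$. This map has stretch in $[1,1/b]$, and it is a similarity of ratio $1/b$ up to radius $b$.

After composition with these maps, $F_1$ still has stretch in $[1/R,1]$ on the body. It now has stretch $\approx1$ on the preimages of the $k_2$ chosen triangles. Call these preimages *neutral discs*. In the same way, create $k_1$ neutral discs in $M_2$.

The images of all these discs are blocks, and so is their complement in each $N^{(i)}$. Lemma 1 therefore gives a homeomorphism $\Psi:N^{(1)}\to N^{(2)}$ with stretch $\approx1$ that matches the maximal small discs of each surface with the neutral discs of the other.

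The map $F_2^{-1}\Psi F_1$ has stretch in $[1/R,R]$ on all these discs. On their complement, $F_1$ has stretch in $[1/R,1]$ and $F_2^{-1}$ has stretch in $[1,R]$. So the composite is bi-Lipschitz with constant $\lesssim R$. ∎

### Theorem C

The lower bound is (9), since $\Lambda(\mathbb R^2)=1$. For the upper bound, assume $\Lambda=\Lambda(M)<\infty$.

By the Cohn-Vossen inequality and Huber's theorems [H1, H3], we have $\omega^+(M)\le2\pi+\omega^-(M)$, and $M$ is isometric to $(\mathbb C,e^u|dz|)$ with
$$u(z)=\text{const}-\frac1{2\pi}\int\log\frac{|z-\zeta|}{1+|\zeta|}\,d\omega(\zeta).$$
On $\widehat{\mathbb C}$, this length element has distributional curvature $\omega+(4\pi-\omega(M))\delta_\infty$, of total variation at most $Cn$. Choose $S_0$ in Lemma 4 to contain $\infty$. Section 4 then applies unchanged, since its metric estimates take place in $\widehat{\mathbb C}\setminus S$.

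Each cutting curve bounds a unique disc in $\mathbb C$. Perform the nested-square construction of Section 5 with $R=1$ and $\lambda=\Lambda$, taking the non-annular pieces as special. There is now no root, and (7) is replaced by $s_P\le\tau_P\lesssim\Lambda s_P$. This is all that (8) needs.

Along the chain tending to $\infty$, the discs $\Omega_P$ exhaust $M$. Their squares are concentric, and $\sigma_P\ge\tau_P\gtrsim\operatorname{diam}\Omega_P\to\infty$. We obtain a homeomorphism $M\to\mathbb R^2$ with stretch in $[1,\Lambda]$. ∎

## 7. Sharpness

We now prove the lower bounds in Theorem B.

**Spheres.** Take three isosceles triangles with legs $l$ and apex angle $\varepsilon$. Their bases have length $b\le\varepsilon l$. Glue the legs of each triangle together to form a cone. Attach the three boundary loops to the three cycles of a theta graph with edges of length $b/2$, putting all three corners at the same vertex.

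The result is a polyhedral sphere $M$ of diameter at most $3l$. The angles at the two vertices of the graph are $3(\pi-\varepsilon)$ and $3\pi$. So $\omega^-(M)=2\pi-3\varepsilon$, and $\omega^+$ consists of three atoms of mass $2\pi-\varepsilon$ at the tips.

A simple closed curve that avoids the tips has at most one tip on one of its sides. A curve of length less than $l$ through a tip stays in that tip's cone, and bounds a disc there. Thus $M\in\mathfrak M$ if $D\ge3l$. The round sphere of intrinsic diameter $D$ then also belongs to $\mathfrak M$.

The height functions of the three triangles define a continuous map from $M$ to a tripod in $\mathbb R^2$, with fibres of diameter at most $b$. Let $f$ be any homeomorphism from $M$ to the round sphere. By the Borsuk–Ulam theorem, some two antipodal points have preimages in one fibre. Hence $\operatorname{Lip}(f)\ge D/b\ge D/(\varepsilon l)$.

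**Positive genus.** Fix a smooth surface $M_0$ and a polyhedral surface $M_1$ of genus $g$, both nonpositively curved and scaled to have systole $l$. Choose $R_g$ so that both have diameter at most $R_gl/2$.

If $D\ge R_gl$, then $M_0$ and its rescaling to diameter $D$ both belong to $\mathfrak M$. Therefore $L(\mathfrak M)\ge D/(R_gl)$.

In $M_1$, replace a tiny flat equilateral triangle by the lateral surface of a regular pyramid with total apex angle $\varepsilon$. Projection to the base is a $1$-Lipschitz homeomorphism, so the systole does not decrease. The only positive curvature is the atom $2\pi-\varepsilon$ at the apex, and $\omega^-\le4\pi g$. So the new surface belongs to $\mathfrak M$.

Let $f$ be a bi-Lipschitz homeomorphism from it to $M_0$. The circle of small radius $r$ about the apex has length $\varepsilon r$. Its image surrounds the image of the apex, at distance at least $r/\operatorname{Lip}(f^{-1})$. Letting $r\to0$ gives
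$$\operatorname{Lip}(f)\operatorname{Lip}(f^{-1})\ge2\pi/\varepsilon.$$
Hence $L(\mathfrak M)\ge\sqrt{2\pi/\varepsilon}$. This completes the proof of Theorem B. ∎

**Dependence on negative curvature.** The spherical suspension of a circle of length $\theta\ge2\pi$ is a CAT(1) sphere of diameter $\pi$. Its balls of radius at most $1$ are contractible, so $\Lambda\le\pi$. It has $\omega^-=2(\theta-2\pi)$. The preceding circle argument, with the roles of the two surfaces reversed, shows that its distortion from the round sphere is at least $\theta/(2\pi)$. So the factor $A$ in Theorem A must grow at least linearly in $\omega^-$. The optimal exponent is left open.
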